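\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,hyperref}

\title{On the structure and density of product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\dlog}{\underline{\mathbf{d}}_{\log}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
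\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
We prove an inverse theorem for Dirichlet convolution. If $f$ and $g$ are arbitrary bounded sequences and $|f*g|$ is, on logarithmic average, a positive proportion of the divisor function, then so are $|f*\chi|$ and $|g*\chi|$ for some completely multiplicative $\chi$ of modulus $1$. An analogous result holds for Type~II sums. As an application we obtain Kneser's inequality for product sets, that is, the sharp lower bound for the logarithmic density of $\CA\cdot\CB$ in terms of the divisor densities of $\CA$ and $\CB$. In particular, the infimum of the natural density of $\CA\cdot\CA$ over the sets of divisor density $\alpha>0$ is $1/\lfloor1/\alpha\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{product set} of $\CA,\CB\subseteq\N$ is $\CA\cdot\CB=\{ab:a\in\CA,\,b\in\CB\}$, and we abbreviate $\CA\cdot\CA$ to $\CA^2$. Thus $\CA\cdot\CB$ is the support of the Dirichlet convolution $1_\CA*1_\CB$.

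Two facts are basic to the study of sums of dense sets in a finite abelian group $G$. The first is that a convolution of bounded functions can be large only if both functions correlate with a common character. The second is Kneser's inequality \cite{Kneser}, \cite[Theorem 5.5]{TV}: if $U,V\subseteq G$ have densities $\alpha,\beta>0$, then the density of $U+V$ is at least
\[
\kappa(\alpha,\beta):=\inf_{q\in\N}\frac{\lceil q\alpha\rceil+\lceil q\beta\rceil-1}{q}\le\min\{1,\alpha+\beta\}.
\]

Both facts rest on translation invariance. Densities of sets of integers are not invariant under dilations, and the product of two typical integers has twice as many prime factors as a typical integer. This is the reason why the multiplication table is sparse (see Ford \cite{Ford}) and why there are product-free sets of density close to $1$ (Kurlberg, Lagarias and Pomerance \cite{KLP}). Hegyv\'ari, Hennecart and Pach \cite{HHP} asked what the natural density $\dd(\CA)$ implies about $\dd(\CA^2)$. Bettin, Koukoulopoulos and Sanna \cite{BKS} showed that $\dd(\CA)=1$ forces $\dd(\CA^2)=1$, but that
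\begin{equation}\label{BKS}
\inf_{\CA:\ \dd(\CA)=\alpha}\dd(\CA^2)=0\qquad(0\le\alpha<1).
\end{equation}
The quantitative form of their first result was studied further by Bettin, Bordignon and Fazzari \cite{BBF}. In view of \eqref{BKS}, one may ask whether anything remains of the additive theory.

\begin{que}\label{q1}
If the Dirichlet convolution of two bounded sequences is large, must a multiplicative function be responsible?
\end{que}

\begin{que}\label{q2}
Does Kneser's inequality hold for $\CA\cdot\CB$ when $\CA$ and $\CB$ are measured appropriately?
\end{que}

We answer both questions in the affirmative, for logarithmic averages. By a \emph{character} we mean any completely multiplicative function from $\N$ to the unit circle.

\begin{thm}\label{thm:inverse}
There is an absolute constant $C$ with the following property. Let $\sigma>1$, $\delta\in(0,1]$ and $c=\exp(-C\delta^{-56})$, and let $f,g,h:\N\to\C$ be bounded by $1$.
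\begin{enumerate}[(a)]
\item If $\sum_n|(f*g)(n)|n^{-\sigma}\ge\delta\zeta(\sigma)^2$, then there is a character $\chi$ such that
\[
\sum_{n}\frac{|(f*\chi)(n)|}{n^\sigma}\ge c\,\zeta(\sigma)^2
\quad\text{and}\quad
\sum_{n}\frac{|(g*\chi)(n)|}{n^\sigma}\ge c\,\zeta(\sigma)^2 .
\]
\item If $\big|\sum_{a,b}f(a)g(b)h(ab)(ab)^{-\sigma}\big|\ge\delta\zeta(\sigma)^2$, then there is a character $\chi$ such that
\[
\sum_a\frac1{a^\sigma}\bigg|\sum_b\frac{\chi(b)h(ab)}{b^\sigma}\bigg|\ge c\,\zeta(\sigma)^2 .
\]
\end{enumerate}
\end{thm}

The trivial bound for each of these sums is $\zeta(\sigma)^2$, and the point is the uniformity as $\sigma\to1^+$. Part (b) says that logarithmically averaged Type~II sums of a bounded sequence cancel for all bounded coefficients if and only if its Type~I sums cancel uniformly over all twists by characters. The method of Daboussi, K\'atai \cite{Katai} and Bourgain, Sarnak and Ziegler \cite{BSZ} goes in the opposite direction, from bilinear estimates to sums with multiplicative coefficients.

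The closest earlier result that we know is the inverse theorem of Bhangale, Khot, Liu and Minzer \cite{BKLM} for three-wise correlations on powers of a finite probability space. Its constants depend on the smallest probability of an atom. It therefore does not apply directly to the integers, where a prime $p$ occurs with probability about $1/p$. We use their idea of swapping a random part of two samples, together with the product test of Harrow and Montanaro \cite{HM}. The rest of our proof is different, and exploits the infinite divisibility of the distribution $n^{-\sigma}/\zeta(\sigma)$.

\medskip

For Question \ref{q2}, note that whether a typical $n$ lies in $\CA\cdot\CB$ depends on how $\CA$ and $\CB$ meet the divisors of $n$. Following Hall \cite{Hall} (see also Tenenbaum \cite{Ten}), we say that $\CA$ has \emph{divisor density} $\DD(\CA)=\alpha$ if
\[
\#\{d\mid n:d\in\CA\}=(\alpha+o(1))\tau(n)
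\]
as $n\to\infty$ through a set of natural density $1$. We call such a set \emph{aperiodic} if, for each fixed $q\in\N$ and uniformly over the characters with $\chi^q=1$,
\[
\sum_{n\le x}\frac1{n\tau(n)}\bigg|\sum_{d\mid n}(1_\CA(d)-\alpha)\chi(d)\bigg|=o(\log x).
\]
We write $\dlog(\CA)=\liminf_{x\to\infty}\frac1{\log x}\sum_{n\le x,\,n\in\CA}\frac1n$. This equals $\dd(\CA)$ whenever the latter exists.

\begin{thm}\label{thm:kneser}
Let $\CA,\CB\subseteq\N$ have divisor densities $\alpha,\beta>0$. Then
\[
\dlog(\CA\cdot\CB)\ge\kappa(\alpha,\beta).
\]
This is best possible for all $\alpha$ and $\beta$, even among the pairs for which $\dd(\CA\cdot\CB)$ exists. If $\CA$ is aperiodic, then
\[
\dlog(\CA\cdot\CB)\ge\min\{1,\alpha+\beta\}.
\]
\end{thm}

The diagonal case gives the following counterpart of \eqref{BKS}. In both statements, the infimum is over the sets for which $\dd(\CA^2)$ exists.

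\begin{cor*}
For $\alpha\in(0,1]$, we have $\displaystyle\inf_{\CA:\ \DD(\CA)=\alpha}\dd(\CA^2)=\frac1{\lfloor1/\alpha\rfloor}$.
\end{cor*}

\begin{rmk}
Theorem \ref{thm:kneser} is false for the lower natural density. Let $\alpha<1/2$, and let $\CA$ consist of the $n$ for which $(\log n)/L$ has fractional part less than $\alpha$. The function $|\sum_{d\mid n}d^{it}|/\tau(n)$ has mean value $0$ for each real $t\ne0$, so $\DD(\CA)=\alpha$ by Weyl's criterion. However, the lower natural density of $\CA^2$ is at most $e^{-(1-2\alpha)L}$.
\end{rmk}

\section{Preliminaries}

\subsection*{Notation}
Fix $\sigma>1$ and $\theta\in\{1/2,1\}$. Let $\CM$ be the set of finite multisets of prime powers. We write $mz$ for the union of $m,z\in\CM$, with multiplicities added, and $1$ for the empty multiset. Multiplying the entries of a multiset gives an integer, and in this way every arithmetic function is also a function on $\CM$.

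For $t>0$, let $\mu_t$ be the law of the random multiset in which the multiplicities of the prime powers $p^k$ are independent Poisson variables with means $t\theta/(kp^{k\sigma})$. Random variables that are introduced by specifying their laws are taken to be independent. If $m\sim\mu_s$ and $z\sim\mu_t$, then $mz\sim\mu_{s+t}$. Given $mz$, each of its entries belongs to $z$ with probability $t/(s+t)$, independently of the others. By the Euler product, the integer attached to $z\sim\mu_t$ equals $n$ with probability $n^{-\sigma}/\zeta(\sigma)$ if $\theta t=1$, and with probability $\tau(n)n^{-\sigma}/\zeta(\sigma)^2$ if $\theta t=2$.

Let $H_t=L^2(\mu_t)$. A norm without a subscript is a Hilbert space norm or an operator norm. We regard $H_{s+t}$ as a closed subspace of $H_s\otimes H_t$, identifying $F$ with $(m,z)\mapsto F(mz)$. For $F\in H_s$ and $G\in H_t$, let
\[
(F\star G)(n)=\E\big[F(m)G(z)\mid mz=n\big]
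\]
be the orthogonal projection of $F\otimes G$ on $H_{s+t}$. For $t<T$, $u\in H_t$ and $F\in H_T$, define the contraction $\partial_uF\in H_{T-t}$ by
\[
(\partial_uF)(m)=\E_{z\sim\mu_t}F(mz)\overline{u(z)} .
\]
Then
\begin{equation}\label{contr}
\|\partial_uF\|\le\|u\|\,\|F\|,\qquad
\|\partial_uF\|_\infty\le\|u\|_1\|F\|_\infty,\qquad
\partial_u\partial_v=\partial_v\partial_u=\partial_{u\star v}.
\end{equation}
When $u$ is a character $\chi$, viewed in $H_t$, we write $\partial_{\chi,t}$. Since $\partial_{\chi,s}\partial_{\chi,t}=\partial_{\chi,s+t}$, the norm $\|\partial_{\chi,t}F\|$ is non-increasing in $t$.

Let $\rho_t(F)$ be the operator on $H_t$ with kernel $\E_{m\sim\mu_{T-t}}F(mz)\overline{F(mz')}$. It is positive, it has trace $\|F\|^2$, and $\langle\rho_t(F)u,u\rangle=\|\partial_uF\|^2$. Lastly, put
\[
\|F\|_\square=\|\rho_{T/2}(F)\|^{1/2}=\sup\big\{\|\partial_uF\|:u\in H_{T/2},\ \|u\|\le1\big\}.
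\]

\medskip

Our first lemma is a Poisson version of the swapping argument of \cite{BKLM}.

\begin{lem}\label{lem:swap}
Let $F,G\in H_T$. Then $\tr(\rho_t(F)\rho_t(G))$ is non-increasing for $0<t\le T/2$, and equals $\|F\star G\|^2$ at $t=T/2$. In particular,
\[
\|F\star G\|\le\|F\|_\square\|G\|\quad\text{and}\quad\|F\star1\|=\|\partial_{1,T/2}F\|.
\]
If $\|F\|\le1$, then $\|\rho_t(F)\|\ge\|F\|_\square^4$ for all $t\le T/2$.
\end{lem}

\begin{proof}
With $m,m'\sim\mu_{T-t}$ and $z,z'\sim\mu_t$, the trace equals
\[
\E\,F(mz)G(m'z')\overline{F(mz')G(m'z)}.
\]
Condition on $n=mm'zz'$ and label its $k$ entries. The splittings $n=ab$ form a cube $\{0,1\}^k$, on which we define $\Phi_n=F(a)G(b)$. The splitting $(mz,m'z')$ is uniformly distributed, and $(mz',m'z)$ is obtained from it by flipping each coordinate independently with probability $t/T$. In terms of the Fourier--Walsh coefficients of $\Phi_n$, the trace is therefore
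\[
\E_n\sum_{S\subseteq\{1,\dots,k\}}|\widehat\Phi_n(S)|^2(1-2t/T)^{\#S}.
\]
As $\widehat\Phi_n(\emptyset)=(F\star G)(n)$, the first assertion and its two consequences follow. If $\|F\|\le1$, then $\|\rho_t(F)\|\ge\tr\rho_t(F)^2\ge\tr\rho_{T/2}(F)^2\ge\|F\|_\square^4$.
\end{proof}

For $0<\eps<1$ and $F\in H_T$, let $N_\eps F(n)=\E[F(mz')\mid mz=n]$, where $m\sim\mu_{(1-\eps)T}$ and $z,z'\sim\mu_{\eps T}$. In words, we delete each entry of $n$ with probability $\eps$ and then add an independent sample of $\mu_{\eps T}$. These operators are self-adjoint, and directly from the definition
\begin{equation}\label{noise}
N_\eps N_{\eps'}=N_{\eps+\eps'-\eps\eps'},\qquad
\langle N_\eps(F\bar\chi),F\bar\chi\rangle=\|\partial_{\chi,\eps T}F\|^2 .
\end{equation}

\begin{lem}\label{lem:noise}
If $F\in H_T$, $\|F\|\le1$, $\chi$ is a character and $J\ge2$ is an integer, then
\[
\|\partial_{\chi,T/2}F\|\ge\|\partial_{\chi,T/J}F\|^J.
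\]
\end{lem}

\begin{proof}
We may assume that $\chi=1$. The operator $N_{1/J}$ is positive, so the spectral theorem and Jensen's inequality give $\langle N_{1/J}^JF,F\rangle\ge\langle N_{1/J}F,F\rangle^J$. Moreover, $N_{1/J}^J=N_\eps$ with $\eps\ge1/2$.
\end{proof}

The next lemma is the product test of \cite{HM}. We reproduce a simplified form of the proof of Soleimanifar and Wright \cite{SW}.

\begin{lem}\label{lem:test}
Let $\psi\in H_t$ be a unit vector with $\|\psi\star\psi\|^2\ge0.992$. For every $n\in\N$ there is a unit vector $v\in H_{t/n}$ such that $\|\psi-v^{\otimes n}\|^2\le0.02$ in $H_{t/n}^{\otimes n}$.
\end{lem}

\begin{proof}
Let $V$ be a Hilbert space. For a unit vector $\psi\in V^{\otimes n}$, let $\omega(\psi)$ be the supremum of $|\langle\psi,v_1\otimes\cdots\otimes v_n\rangle|$ over unit vectors $v_i$. Let $P(\psi)$ be the squared norm of the projection of $\psi\otimes\psi$ on the tensors that are invariant, for every $i$, under the exchange of the two $i$-th factors. We claim that
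\begin{equation}\label{test}
P(\psi)\le\big(3+\omega(\psi)^4\big)/4 .
\end{equation}
This is trivial if $n=1$. For $n>1$, take a singular value decomposition $\psi=\sum_i\sqrt{\lambda_i}\,a_i\otimes b_i$ in $V\otimes V^{\otimes(n-1)}$, with $\lambda_1\ge\lambda_2\ge\cdots$. Symmetrizing the first pair of factors turns $\psi\otimes\psi$ into
\[
\sum_i\lambda_i(a_i\otimes a_i)\otimes(b_i\otimes b_i)
+\sum_{i<j}\sqrt{\lambda_i\lambda_j}\,\frac{a_i\otimes a_j+a_j\otimes a_i}{\sqrt2}\otimes\frac{b_i\otimes b_j+b_j\otimes b_i}{\sqrt2},
\]
in which the left-hand factors are orthonormal. If $\lambda_1\le1/2$, then $P(\psi)\le(1+\sum_i\lambda_i^2)/2\le3/4$. Otherwise, by induction and the inequality $\omega(\psi)\ge\sqrt{\lambda_1}\,\omega(b_1)$,
\[
P(\psi)\le\lambda_1^2P(b_1)+\sum_{j\ge2}\lambda_j\sum_{i\le j}\lambda_i
\le\frac{3\lambda_1^2+\omega(\psi)^4}4+1-\lambda_1\le\frac{3+\omega(\psi)^4}4 .
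\]
This proves \eqref{test}.

Now let $V=H_{t/n}$. The elements of $H_{2t}$ are symmetric tensors in $V^{\otimes2n}$, so $P(\psi)\ge\|\psi\star\psi\|^2$. Hence $\omega(\psi)^4\ge0.968$ and $\omega(\psi)>0.99$. By a theorem of Banach \cite{Banach}, the norm of a continuous symmetric multilinear form on a Hilbert space equals its supremum over $n$-tuples of equal unit vectors. As $\psi$ is symmetric, there is a unit vector $v$ with $\langle\psi,v^{\otimes n}\rangle\ge0.99$.
\end{proof}

The following two lemmas relate the operators $\partial_{1,t}$ to sums over divisors.

\begin{lem}\label{lem:descent}
Let $\theta=1$, and let $f:\N\to\C$ be bounded by $1$. Viewing $f$ in $H_1$, we have
\[
\|\partial_{1,1/2}f\|^4\le\frac1{\zeta(\sigma)^2}\sum_n\frac{|(f*1)(n)|^2}{\tau(n)n^\sigma}.
\]
\end{lem}

\begin{proof}
We work in $L^2$ of the measure $n^{-\sigma}/\zeta(\sigma)$ on $\N$. The left side is $\langle K_1f,f\rangle^2$ and the right side is $\langle K_2f,f\rangle$, for two self-adjoint Markov operators that act independently on the exponents of the different primes. Under $K_1$, an exponent $X$ is replaced by a binomial variable with parameters $X$ and $B$, where $B$ has the law $\mathrm{Beta}(1/2,1/2)$, and then an independent negative binomial variable is added. Under $K_2$, an independent geometric variable is added first, and then the same thinning is performed with $B$ uniform on $[0,1]$.

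For a single prime, each operator maps a polynomial of degree $k$ in $X$ to another one, and multiplies the leading coefficient by $\E B^k$. Being self-adjoint, both operators are diagonalized by the orthogonal polynomials of the geometric law, which form a complete system. Their eigenvalues are $\binom{2k}k4^{-k}\le(k+1)^{-1/2}$ and $(k+1)^{-1}$, respectively. Taking products over the primes gives $K_1\le K_2^{1/2}$. Therefore $\langle K_1f,f\rangle^2\le\|f\|^2\langle K_2f,f\rangle$.
\end{proof}

\begin{lem}\label{lem:divisor}
Let $\theta=1/2$ and $\sigma=1+1/\log x$, where $x\to\infty$ along some sequence. Let $f=f_x:\N\to\C$ be bounded by $1$, and suppose that
\[
\sum_{n\le x^U}\frac{|(f*1)(n)|}{n\tau(n)}=o(\log x)
\]
for each fixed $U\ge1$. Viewing $f$ in $H_1$, we have $\|\partial_{1,\eps}f\|\to0$ for each fixed $\eps\in(0,1)$.
\end{lem}

\begin{proof}
Put $R=|f*1|/\tau$. The terms with $n>x^U$ contribute $O(e^{-U})$ to $\zeta(\sigma)^{-1}\sum_nR(n)n^{-\sigma}$, so this mean value tends to $0$.

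Write the integer attached to a sample of $\mu_2$ as $sn'$, where $s$ is powerful and $n'$ is squarefree and coprime to $s$. At this sample, $f\star1$ is a convex combination of the numbers
\[
\frac1{\tau(n')}\sum_{d\mid n'}f(ed)=\frac1{\tau(n')}\sum_{e'\mid e}\mu(e/e')(f*1)(e'n')\qquad(e\mid s),
\]
where $\mu$ is the M\"obius function. Hence $|f\star1|\le\tau(s)\sum_{e\mid s}R(en')$. Since $(sn')^{-\sigma}\le(en')^{-\sigma}$, each fixed $s$ contributes $o(1)$ to $\|f\star1\|_1$. The probability that $s>S$ is at most the sum of $1/s$ over the powerful numbers $s>S$, which tends to $0$ as $S\to\infty$. Thus $\|f\star1\|^2\le\|f\star1\|_1\to0$, and Lemmas \ref{lem:swap} and \ref{lem:noise} finish the proof.
\end{proof}

Finally, we need Kneser's inequality in a robust form.

\begin{lem}\label{lem:kneser}
Given $\alpha,\beta,\eta\in(0,1]$, there is a positive $\nu<\min\{\alpha,\beta,\eta\}$ with the following property. If $G$ is a finite abelian group and $f,g,h:G\to[0,1+\nu]$ satisfy
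\[
\E f\ge\alpha-\nu,\qquad\E g\ge\beta-\nu,\qquad\E_{u,v\in G}f(u)g(v)h(u+v)\le\nu,
\]
then $\E h\le1-\kappa(\alpha,\beta)+\eta$. If every proper subgroup of $G$ has index greater than $1/\nu$, then $\kappa(\alpha,\beta)$ may be replaced by $\min\{1,\alpha+\beta\}$.
\end{lem}

\begin{proof}
Let $\xi$ be small in terms of $\alpha,\beta,\eta$, and let $\nu$ be small in terms of $\xi$. Let $U,V,W$ be the sets on which $f,g,h$, respectively, are at least $\xi$. Their densities are at least $\E f-2\xi$, $\E g-2\xi$ and $\E h-2\xi$, and $u+v=w$ has at most $\nu\xi^{-3}|G|^2$ solutions in $U\times V\times W$. Green's removal lemma \cite[Theorem 1.5]{Green} states that, if $\nu\xi^{-3}$ is small enough in terms of $\xi$, then all solutions can be destroyed by deleting at most $\xi|G|$ elements from each set. After doing so, we have $\E h\le1-|U+V|/|G|+3\xi$.

Kneser's theorem gives $|U+V|\ge|U+H|+|V+H|-|H|$, where $H$ is the stabilizer of $U+V$. If $H$ has index $q$, then
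\[
\frac{|U+V|}{|G|}\ge\frac{\lceil q(\alpha-4\xi)\rceil+\lceil q(\beta-4\xi)\rceil-1}q .
\]
For $q\le2/\eta$ the two ceilings equal $\lceil q\alpha\rceil$ and $\lceil q\beta\rceil$, because $\xi$ is small. For $q>2/\eta$ the right side is at least $\alpha+\beta-8\xi-\eta/2$. Under the additional hypothesis, either $q=1$ or $q>2/\eta$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm:inverse}}

Both theorems rest on the following statement.

\begin{prop}\label{prop}
Let $\delta\in(0,1]$, $r=\lceil2\cdot10^6\delta^{-4}\rceil$ and $\gamma(\delta)=\exp(-10^5r^7)$. Let $T\in\{1,2\}$, and let $F\in H_T$ satisfy $\|F\|_\infty\le1$ and $\|F\|_\square\ge\delta$. Then there is a character $\chi$ such that $\|\partial_{\chi,T/2}F\|\ge\gamma(\delta)$.
\end{prop}

\begin{proof}
The plan is to contract $F$ until it is nearly a product of a function of one small piece of the multiset and a function of the rest. By symmetry, the first function will then pass the product test. We set
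\[
\eta=10^{-3},\qquad j=r^2,\qquad k=j/\eta,\qquad s=T/r,\qquad t=s/k .
\]

\smallskip\noindent\emph{Step 1: an eigenvector.}
By Lemma \ref{lem:swap}, the operator $\rho_s(F)$ has a unit eigenvector $\phi\in H_s$ with eigenvalue $\Lambda\ge\delta^4$. Then $u=\Lambda^{-1/2}\partial_\phi F$ is a unit vector of $H_{T-s}$, and
\begin{equation}\label{phi}
\partial_uF=\Lambda^{1/2}\phi .
\end{equation}
In particular, $\|\phi\|_\infty\le\delta^{-2}$ by \eqref{contr}.

\smallskip\noindent\emph{Step 2: the eigenvector has approximately bounded rank.}
Let $V\subset H_t$ be spanned by orthonormal eigenvectors for the $r$ largest eigenvalues of $\rho_t(\phi)$. Let $\Pi$ be the orthogonal projection on $V$, and put
\[
\xi=((1-\Pi)\otimes1)\phi\in H_t\otimes H_{s-t}.
\]
Since $\tr\rho_t(\phi)=1$, the squares of the singular values of $\xi$ are at most $1/r$. We claim that
\begin{equation}\label{tail}
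\|\xi\|^2\le\eta .
\end{equation}

As $T=t+r(s-t)+(r-1)t$, we may view $F$ in $H_t\otimes H_{s-t}^{\otimes r}\otimes H_{(r-1)t}$. For $1\le l\le r$, let $C_l$ be the operator on this space that contracts the factor $H_t$ and the $l$-th factor $H_{s-t}$ against $\xi$. Then $\|C_l\|\le1$. Let $\xi=\sum_i\sqrt{\lambda_i}\,a_i\otimes b_i$ be a singular value decomposition. For $l\ne l'$, the operator $C_lC_{l'}^*$ maps the $l$-th factor $H_{s-t}$ to the $l'$-th by $y\mapsto\sum_i\lambda_i\langle y,b_i\rangle b_i$, and is the identity on the remaining factors. Hence $\|C_lC_{l'}^*\|\le1/r$. The block matrix $(C_lC_{l'}^*)_{l,l'}$ therefore has norm at most $2$, and so does $\sum_lC_l^*C_l$.

The norms $\|C_lF\|$ are all equal by symmetry, so $\|C_1F\|^2\le2/r$. On the other hand, \eqref{phi} gives
\[
\langle C_1F,u\rangle=\langle\partial_uF,\xi\rangle=\Lambda^{1/2}\|\xi\|^2.
\]
Thus $\|\xi\|^4\le2/(r\Lambda)\le\eta^2$, which is \eqref{tail}.

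\smallskip\noindent\emph{Step 3: reduction to rank one.}
View $\phi$ as a symmetric tensor in $H_t^{\otimes k}$, and let $\Pi_i$ denote $\Pi$ acting on the $i$-th factor. The numbers
\[
\Big\|\prod_{i\in I}\Pi_i\prod_{i\notin I}(1-\Pi_i)\,\phi\Big\|^2\qquad(I\subseteq\{1,\dots,k\})
\]
define a random set $I$ whose law is invariant under permutations. By \eqref{tail} we have $\E\,\#I\ge(1-\eta)k$, so $\#I\ge(1-2\eta)k$ with probability at least $1/2$. As $j=\eta k$, it follows that
\[
\|\Pi_1\cdots\Pi_j\phi\|^2=\mathbb{P}(\{1,\dots,j\}\subseteq I)\ge\tfrac12(1-3\eta)^j .
\]
The vector $\Pi_1\cdots\Pi_j\phi$ belongs to $\Sym^j(V)\otimes H_{s-jt}$.

We now use an averaging device familiar from quantum de Finetti theorems (see \cite{CKR}). By Schur's lemma, the average over the unit vectors $\psi\in V$ of the projection on $\psi^{\otimes j}$ is the projection on $\Sym^j(V)$ divided by $\dim\Sym^j(V)$. This dimension is at most $(j+1)^r$. Hence some unit vector $\psi\in V$ satisfies
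\[
\|\partial_\psi^j\phi\|^2\ge\frac{(1-3\eta)^j}{2(j+1)^r}\ge(1-4\eta)^j,
\]
where we used that $2(j+1)^r\le e^{\eta j}$ for $r\ge2\cdot10^6$. The sequence $\|\partial_\psi^i\phi\|^2$ is non-increasing and starts at $1$. So there is an $i<j$ for which $G=\partial_\psi^i\phi/\|\partial_\psi^i\phi\|\in H_{s-it}$ satisfies
\begin{equation}\label{pure}
\|\partial_\psi G\|^2\ge1-4\eta .
\end{equation}
By \eqref{phi}, we have
\begin{equation}\label{G}
G=K\,\partial_\psi^i\partial_uF\quad\text{with}\quad 0<K\le\delta^{-2}(1-4\eta)^{-j/2}\le e^j/2 .
\end{equation}
In particular, $\|G\|_\infty\le e^j/2$.

\smallskip\noindent\emph{Step 4: the product test.}
View $G$ in $H_t\otimes H_t\otimes H_{s-(i+2)t}$. Let $R_1$ and $R_2$ be the projections on $\psi$ in the first and in the second factor. They commute, and $\|(1-R_l)G\|^2\le4\eta$ for $l=1,2$ by \eqref{pure}. Therefore
\[
\|\psi\star\psi\|^2\ge\|\partial_{\psi\star\psi}G\|^2=\|R_1R_2G\|^2\ge1-8\eta=0.992 .
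\]
Let $n=100j\ell$, where the integer $\ell$ is large in terms of $\sigma$. Let $v\in H_{t/n}$ be given by Lemma \ref{lem:test}. Then
\begin{equation}\label{v}
\|\partial_v^\ell G\|\ge\|\partial_v^nG\|\ge\|\partial_\psi G\|-\|\psi-v^{\otimes n}\|\ge0.85 .
\end{equation}

\smallskip\noindent\emph{Step 5: the character.}
By \eqref{contr} we have $\|\partial_v^nG\|_\infty\le\|v\|_1^ne^j/2$, so \eqref{v} implies that $\|v\|_1^n\ge e^{-j}$. Let $w=v/|v|$, with $w=1$ where $v$ vanishes. Multiplying $v$ by a constant of modulus $1$ does not change $\|\partial_v^\ell G\|$ or $\|v\|_1$, so we may assume that $w(1)=1$. We have
\[
\langle v^{\otimes\ell},w^{\otimes\ell}\rangle=\|v\|_1^\ell\ge e^{-1/100},
\quad\text{and hence}\quad\|v^{\otimes\ell}-w^{\otimes\ell}\|\le0.15 .
\]

Let $\chi$ be the character whose value at each prime $p$ is the value of $w$ at the multiset $\{p\}$. Then $w(z)=\chi(z)$ unless $z$ has at least two entries or contains some $p^a$ with $a\ge2$. Under $\mu_{t/n}$, this has probability at most
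\[
\frac tn\sum_p\frac1{2p(p-1)}+O_\sigma(n^{-2})\le\frac tn .
\]
Put $t'=\ell t/n=T/(10^5r^5)$. It follows that $\|w^{\otimes\ell}-\chi^{\otimes\ell}\|^2\le4t'\le0.01$, and \eqref{v} gives $\|\partial_{\chi,t'}G\|\ge1/2$. By \eqref{G} and \eqref{contr}, we obtain $\|\partial_{\chi,t'}F\|\ge e^{-j}$. The proposition now follows from Lemma \ref{lem:noise} with $J=10^5r^5$.
\end{proof}

We now deduce Theorem \ref{thm:inverse}, taking $\theta=1$.

In part (b), we view $h$ in $H_2$ and $f,g$ in $H_1$. The hypothesis says that $|\E f(a)g(b)h(ab)|\ge\delta$ for $a,b\sim\mu_1$, so $\|h\|_\square\ge\delta$. Proposition \ref{prop} gives a character $\chi$ with
\[
\|\partial_{\chi,1}h\|_1\ge\|\partial_{\chi,1}h\|^2\ge\gamma(\delta)^2 .
\]
This is the required conclusion for the character $\bar\chi$.

In part (a), let $F=f\star g\in H_2$, which is bounded by $1$. Its conditional expectation given the attached integer $n$ is $(f*g)(n)/\tau(n)$, so $\|F\|\ge\delta$. Hence
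\[
\|F\|_\square\ge\langle F,f\otimes g\rangle=\|F\|^2\ge\delta^2,
\]
and there is a character $\chi$ with $\|\partial_{\chi,1}F\|\ge\gamma(\delta^2)$. A random halving of $z\sim\mu_1$ produces two independent samples of $\mu_{1/2}$. Therefore
\[
\partial_{\chi,1}(f\star g)=(\partial_{\chi,1/2}f)\star(\partial_{\chi,1/2}g).
\]
Both factors on the right have norm at most $1$, so each has norm at least $\gamma(\delta^2)$. We apply Lemma \ref{lem:descent} to $f\bar\chi$, noting that $|(f\bar\chi)*1|=|f*\chi|\le\tau$. This gives
\[
\sum_n\frac{|(f*\chi)(n)|}{n^\sigma}\ge\gamma(\delta^2)^4\zeta(\sigma)^2,
\]
and likewise for $g$. Since $\gamma(\delta^2)^4=\exp(-O(\delta^{-56}))$, the theorem is proved.\qed

\begin{rmk}
We have not tried to optimize the dependence of $c$ on $\delta$. The weights $n^{-\sigma}$ are essential to the argument, which does not treat sums over a single dyadic range.
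\end{rmk}

\section{Proof of Theorem \ref{thm:kneser}}

We begin with the lower bounds. Put $\kappa=\min\{1,\alpha+\beta\}$ if $\CA$ is aperiodic, and $\kappa=\kappa(\alpha,\beta)$ otherwise. Let
\[
f=1_\CA,\qquad g=1_\CB,\qquad h=1-1_{\CA\cdot\CB}.
\]
Choose $x_i\to\infty$ along which $\frac1{\log x}\sum_{n\le x}h(n)/n$ tends to its upper limit. We must show that this limit is at most $1-\kappa$.

We take $\theta=1/2$ and $\sigma=1+1/\log x_i$, and we view $f,g$ in $H_1$ and $h$ in $H_2$. The index $i$ will be suppressed. The symbols $\lim$ and $o(1)$ refer to a fixed non-principal ultrafilter on the indices, and assertions are understood to hold for a set of indices in this ultrafilter. Fix $\eta\in(0,1]$, let $\nu$ be given by Lemma \ref{lem:kneser}, and put $\delta=\eta\nu^3/12$ and $\gamma=\gamma(\delta)$.

\subsection*{A group of characters}
Let $\CX$ be the group of all sequences $\chi=(\chi_i)$ of characters. Put $D(\chi)=\sum_p|1-\chi(p)|^2p^{-\sigma}$, so that
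\begin{equation}\label{mean}
|\E_{z\sim\mu_t}\chi(z)|=\exp\big(-tD(\chi)/4+O(t)\big).
\end{equation}
The sequences with $\lim D(\chi)<\infty$ form a subgroup $\CX_0$. It is divisible, because $|1-e^{i\vartheta/k}|\le|1-e^{i\vartheta}|$ for $|\vartheta|\le\pi$. Hence $\CX=\CX_0\times\Gamma$ for some subgroup $\Gamma$. By \eqref{mean},
\begin{equation}\label{orth}
\E_{z\sim\mu_t}\chi(z)=o(1)\qquad(\chi\in\Gamma\setminus\{1\},\ t>0).
\end{equation}

For a sequence of functions $F\in H_T$ bounded by $1$, define
\[
e_t(F,\chi)=\lim\|\partial_{\chi,t}F\|^2,\qquad e(F,\chi)=\sup_{0<t<T}e_t(F,\chi).
\]
Then $e_t(F,\chi)$ increases to $e(F,\chi)$ as $t$ decreases to $0$. By \eqref{orth}, the elements of any finite subset of $\Gamma$ are asymptotically orthonormal in $H_t$. Since $\tr\rho_t(F)\le1$, this implies that
\begin{equation}\label{bessel}
\sum_{\chi\in\Gamma}e(F,\chi)\le1 .
\end{equation}
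Moreover,
\begin{equation}\label{inv}
\text{if $e(F,\chi)<\gamma^2$ for all $\chi\in\Gamma$, then $\lim\|F\|_\square\le\delta$.}
\end{equation}
Indeed, suppose that $\lim\|F\|_\square>\delta$. Proposition \ref{prop} gives $\chi_0\in\CX_0$ and $\chi\in\Gamma$ with $e_t(F,\chi_0\chi)\ge\gamma^2$ for all $t\le T/2$. By \eqref{mean}, $\chi_0$ is within $O(\sqrt t)$ of a constant of modulus $1$ in $H_t$. Hence $e_t(F,\chi)^{1/2}\ge\gamma-O(\sqrt t)$, and so $e(F,\chi)\ge\gamma^2$.

\subsection*{The structured part of $f$}
By \eqref{bessel}, the set $S=\{\chi\in\Gamma:e(f,\chi)\ge\gamma^2\}$ is finite. Identify the group it generates with $\Delta\times\Z^d$, where $\Delta$ is finite. On this group define the Fej\'er weights
\[
w(\chi)=\prod_{l=1}^d\max\{0,1-|n_l|/M\}\qquad\text{for }\chi=(\chi',n_1,\dots,n_d),
\]
and let $w=0$ on the rest of $\Gamma$. We choose the integer $M$ so large that $1-w^3\le\gamma$ on $S$. Both $w$ and $w^3$ are finitely supported and positive definite. Thus
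\begin{equation}\label{fejer}
\sum_\chi w(\chi)u(\chi)\ge0\quad\text{and}\quad\sum_\chi w(\chi)^3u(\chi)\ge0
\end{equation}
for every homomorphism $u$ from $\Delta\times\Z^d$ to the unit circle. For each index $i$ and each $z\in\CM$, the map $\chi\mapsto\chi(z)$ is such a homomorphism.

Let $\eps>0$ be sufficiently small in terms of all the previous choices, and independent of $i$. Let $a_0,b_0\sim\mu_{1-\eps}$ and $z,z'\sim\mu_\eps$. Define $f^\sharp=\sum_\chi w(\chi)^3\chi N_\eps(f\bar\chi)$, that is,
\begin{equation}\label{sharp}
f^\sharp(a)=\E\Big[f(a_0z')\sum_\chi w(\chi)^3\chi(z)\bar\chi(z')\ \Big|\ a_0z=a\Big].
\end{equation}
By \eqref{fejer} and \eqref{orth}, we have $0\le f^\sharp\le1+o(1)$ uniformly. So $R=(f-f^\sharp)/2$ is bounded by $1$. We claim that
\begin{equation}\label{uniform}
\lim\|R\|_\square\le\delta .
\end{equation}

Let $\chi\in\Gamma$ and $0<t\le\eps$. When we compute $\partial_{\chi,t}(\chi'N_\eps(f\bar\chi'))$, we average over a sample of $\mu_t$. The entries of this sample that $N_\eps$ deletes form a sample $y$ of $\mu_{\eps t}$. It is independent of all the other variables, and it enters only through the factor $(\chi'\bar\chi)(y)$. By \eqref{orth}, the terms of $f^\sharp$ with $\chi'\ne\chi$ therefore contribute $o(1)$ to $\partial_{\chi,t}f^\sharp$. Writing $\lambda=w(\chi)^3$ and using \eqref{noise}, we find that
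\[
4e_t(R,\chi)=\lim\big\langle N_t(1-\lambda N_\eps)^2(f\bar\chi),f\bar\chi\big\rangle
\le(1+\lambda^2)e(f,\chi)-2\lambda\,e_{2\eps}(f,\chi).
\]
As $\eps\to0$, the right side tends to $(1-\lambda)^2e(f,\chi)\le\gamma^2$. The convergence is uniform in $\chi$, because $\lambda=0$ for all but finitely many $\chi$. Hence $e(R,\chi)<\gamma^2$ for all $\chi\in\Gamma$, and \eqref{uniform} follows from \eqref{inv}.

Let $a=a_0z$, $b=b_0z'$ and $m=a_0b_0$. The product $f(a)g(b)h(ab)$ vanishes identically. By Lemma \ref{lem:swap} and \eqref{uniform},
\[
\lim\E f^\sharp(a)g(b)h(ab)\le2\lim\|R\star g\|\le2\delta .
\]
Inserting \eqref{sharp} and averaging over $z$, we see that
\[
\E f^\sharp(a)g(b)h(ab)=\sum_\chi w(\chi)^3\,\E\big[\partial_{\chi,\eps}f(a_0)\,g(b_0z')\,\partial_{\bar\chi,\eps}h(mz')\big].
\]
The mean of $\chi(z')\partial_{\bar\chi,\eps}h(mz')$ over $z'$ is $\partial_{\bar\chi,2\eps}h(m)$. Consequently,
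\[
\lim\E\big|\partial_{\bar\chi,\eps}h(mz')-\bar\chi(z')\partial_{\bar\chi,2\eps}h(m)\big|^2=e_\eps(h,\bar\chi)-e_{2\eps}(h,\bar\chi),
\]
which tends to $0$ with $\eps$. Since $\eps$ is small, we conclude that
\begin{equation}\label{count}
\lim|\E\,Q(a_0,b_0)|\le3\delta,
\end{equation}
where
\[
Q(a_0,b_0)=\sum_\chi w(\chi)^3\,\partial_{\chi,\eps}f(a_0)\,\partial_{\chi,\eps}g(b_0)\,\partial_{\bar\chi,2\eps}h(m).
\]

\subsection*{Transfer to a finite group}
Let $\ell>\max\{2M,1/\nu\}$ be a prime, and let $G$ be the dual group of $\Delta\times(\Z/\ell\Z)^d$, written additively. For given $a_0$ and $b_0$, define functions on $G$ by
\begin{gather*}
f_0(u)=\sum_\chi w(\chi)\,\partial_{\chi,\eps}f(a_0)\,u(\chi),\qquad
g_0(u)=\sum_\chi w(\chi)\,\partial_{\chi,\eps}g(b_0)\,u(\chi),\\
h_0(u)=\sum_\chi w(\chi)\,\partial_{\chi,2\eps}h(m)\,u(\chi).
\end{gather*}
We have $f_0(u)=\E_zf(a_0z)\sum_\chi w(\chi)\bar\chi(z)u(\chi)$, and similarly for $g_0$ and $h_0$. By \eqref{fejer} and \eqref{orth}, all three functions take values in $[0,1+o(1)]$. As $\ell>2M$, orthogonality gives
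\[
\E_{u,v\in G}f_0(u)g_0(v)h_0(u+v)=Q(a_0,b_0).
\]
In particular $Q\ge0$. By \eqref{count} and Markov's inequality, $Q\le\nu^3/4$ with probability at least $1-\eta-o(1)$.

The means of $f_0$, $g_0$ and $h_0$ are $\partial_{1,\eps}f(a_0)$, $\partial_{1,\eps}g(b_0)$ and $\partial_{1,2\eps}h(m)$. Since $\DD(\CA)=\alpha$ and $\DD(\CB)=\beta$, Lemma \ref{lem:divisor} applies to $f-\alpha$ and to $g-\beta$. So the first two means tend in probability to $\alpha$ and $\beta$. We claim that
\begin{equation}\label{local}
\lim\mathbb{P}\big(\partial_{1,2\eps}h(m)>1-\kappa+3\eta\big)\le\eta .
\end{equation}
If $\kappa=\kappa(\alpha,\beta)$, this follows at once from Lemma \ref{lem:kneser}.

Suppose now that $\CA$ is aperiodic, and let $G_0\cong(\Z/\ell\Z)^d$ be the annihilator of $\Delta$. The mean of $f_0$ on $u+G_0$ is $\sum_{\chi\in\Delta}\partial_{\chi,\eps}f(a_0)u(\chi)$. The elements of $\Delta$ have finite order, so Lemma \ref{lem:divisor} applies to $(f-\alpha)\bar\chi$ for $\chi\in\Delta$. Together with \eqref{orth}, it gives $\|\partial_{\chi,\eps}f\|=o(1)$ for $\chi\in\Delta\setminus\{1\}$. Hence, with probability at least $1-\eta-o(1)$, we have $Q\le\nu^3/4$ and $\E g_0\ge\beta-\nu/2$, and $f_0$ has mean at least $\alpha-\nu$ on every coset of $G_0$.

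On this event, $g_0$ has mean at least $\beta-\nu$ on a proportion at least $\nu/4$ of the cosets. One such coset $C$ must satisfy
\[
\E_{u\in G,\,v\in C}f_0(u)g_0(v)h_0(u+v)\le\nu^2.
\]
For all but a proportion $\nu$ of the cosets $C'$, the same average over $u\in C'$ and $v\in C$ is at most $\nu$. For these cosets, the second part of Lemma \ref{lem:kneser}, applied in $G_0$, shows that $h_0$ has mean at most $1-\kappa+\eta$ on $C'+C$. Therefore $\E h_0\le1-\kappa+\eta+2\nu$, and \eqref{local} holds in this case too.

\subsection*{Completion of the proof}
Let $\omega(y)=e^y$ on $[0,1]$, let $\omega=0$ on $[1+\eta,\infty)$, and let $\omega$ be linear in between. Put $W(n)=\omega(\log n/\log x)$ and $n=mzz'\sim\mu_2$. Since $\zeta(\sigma)\sim\log x$, we have
\[
\lim\frac1{\log x}\sum_{k\le x}\frac{h(k)}k\le\lim\E\,h(n)W(n)
\quad\text{and}\quad\lim\E\,W(n)\le1+\eta .
\]
Also $\E\log(zz')=-\eps\zeta'(\sigma)/\zeta(\sigma)\ll\eps\log x$, so that $\E|W(n)-W(m)|\ll\eps/\eta$. By \eqref{local},
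\[
\lim\E\,h(n)W(n)\le\lim\E\big[W(m)\,\partial_{1,2\eps}h(m)\big]+O(\eps/\eta)\le1-\kappa+O(\eta+\eps/\eta).
\]
Letting $\eps\to0$ and then $\eta\to0$ proves both lower bounds.

It remains to show that $\kappa(\alpha,\beta)$ is best possible. Fix $q\in\N$ and $L\ge\max\{1/\alpha,1/\beta\}+1$. For $\xi\in\{\alpha,\beta\}$, put $k_\xi=\lceil q\xi\rceil$ and
\[
E_\xi=\big\{\lfloor jk_\xi/(q\xi)\rfloor:j\in\Z_{\ge0}\big\}\cup\big(\Z\cap[0,L]\big),\qquad
I_\xi=\{qj+l:j\in E_\xi,\ 0\le l<k_\xi\}.
\]
Let $\CA=\{n:\Omega(n)\in I_\alpha\}$ and $\CB=\{n:\Omega(n)\in I_\beta\}$, where $\Omega$ counts prime factors with multiplicity.

Every interval of $Y$ non-negative integers contains $\xi Y+O(1)$ elements of $I_\xi$. Suppose that exactly $k\ge1$ primes divide $n$ to the first power, and let $d$ be a uniformly random divisor of $n$. Then $\Omega(d)$ is a binomial variable with parameters $k$ and $1/2$, plus an independent variable. So the laws of $\Omega(d)$ and $\Omega(d)+1$ are at total variation distance $O(k^{-1/2})$. As $k\to\infty$ on a set of density $1$, we get $\DD(\CA)=\alpha$ and $\DD(\CB)=\beta$.

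The gaps in $E_\alpha$ are at most $L$, so $E_\alpha+E_\beta=\Z_{\ge0}$. Hence $\CA\cdot\CB$ consists of the $n$ for which $\Omega(n)$ is congruent modulo $q$ to one of $0,1,\dots,k_\alpha+k_\beta-2$. The function $\Omega$ is equidistributed modulo $q$, as follows for instance from the Selberg--Delange method \cite[Chapter II.5]{Ten-book}. Therefore
\[
\dd(\CA\cdot\CB)=\min\bigg\{1,\frac{\lceil q\alpha\rceil+\lceil q\beta\rceil-1}q\bigg\},
\]
and the infimum over $q$ is $\kappa(\alpha,\beta)$.\qed

\begin{proof}[Proof of the Corollary]
When $\alpha=\beta$, the examples above have $\CA=\CB$. So it suffices to show that $\kappa(\alpha,\alpha)=1/m$, where $m=\lfloor1/\alpha\rfloor$. The choice $q=m$ gives $\kappa(\alpha,\alpha)\le1/m$. For any $q$, put $k=\lceil q\alpha\rceil$. Then $q\le k/\alpha<k(m+1)$, and so $q\le km+k-1\le(2k-1)m$. Thus $(2k-1)/q\ge1/m$.
\end{proof}

\begin{rmk}
The existence of the divisor densities was used only to control the means of $f_0$ and $g_0$. We do not know whether the first inequality of Theorem \ref{thm:kneser} remains true if one merely assumes that almost every $n$ has at least $(\alpha-o(1))\tau(n)$ divisors in $\CA$ and at least $(\beta-o(1))\tau(n)$ divisors in $\CB$.
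\end{rmk}

\end{document}
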